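\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\HZ}{\mathrm{HZ}}
\newcommand{\defin}[1]{\textbf{#1}}

\title[A short proof of a Lagrangian energy-capacity inequality]
{A short proof of the energy-capacity inequality for the
Lagrangian Hofer-Zehnder capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, free of local Floer homology, of the theorem of
Lisi and Rieser that the modified relative Hofer-Zehnder capacity of a
monotone Lagrangian is at most its displacement energy.
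\end{abstract}
\maketitle

\section{Introduction and main results}

In this paper, we give a new proof of the energy-capacity inequality for
monotone Lagrangians due to Lisi and Rieser \cite{LR25}. The hypotheses
and the constant are the same as theirs. The proof uses only the basic
properties of the filtered Floer complex and two explicit constructions
of functions.

Hofer-Zehnder capacities relative to a coisotropic submanifold were
introduced in \cite{LR20}, and were studied further by variational
methods in \cite{JL19}. Inequalities involving the energy needed to move
a Lagrangian $L$ off an open set appear in \cite{HLS15, BM14}. If $L$ is
only moved off itself, the capacity of \cite{LR20} satisfies no such
inequality \cite[Section 2.2]{LR25}. For this reason, Lisi and Rieser
allow only those Hamiltonians whose maximum set meets $L$ in a ball. For
the resulting capacity $\hat c_\HZ$, recalled in Definition
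\ref{def:admissible}, they prove the following.

\begin{thm}[{\cite[Theorem 1.1]{LR25}}]\label{T:main}
Let $L$ be a closed, connected, monotone Lagrangian with minimal Maslov
number $N_L\ge2$ in a compact or geometrically bounded symplectic
manifold $(W,\omega)$, and let $d(L)$ be its displacement energy. Then
\[
   \hat c_\HZ(W,L)\le d(L).
\]
\end{thm}

The proof is given in Section \ref{S:proof}. The argument in \cite{LR25},
which is the only earlier one we know, follows the multiples of an
admissible Hamiltonian $H$. Their maxima are degenerate, and most of the
work goes into computing the local Floer homology there and carrying it
along the family. We keep the guiding idea of that argument, which is to
advance in steps smaller than the minimal disk area $a_0$, and to use
$N_L\ge 2$ to keep the chain that kills the unit away from the maximum.

What we change is the family of Hamiltonians. We cut $H$ into layers of
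height exactly $a_0$, stack them one at a time, and top each stack with a
small bump having a single non-degenerate peak. All the degenerate chords
then have action in $a_0\Z$, so their contribution to Floer homology need
not be known. The action level $\ell$ at which the unit dies is forced to
lie in $a_0\Z$. Adding a layer raises $\ell$ by less than $a_0$, and
therefore does not raise it at all. Since $\ell$ starts at or below
$d(L)$ and always dominates the height of the stack, this bounds the
number of layers. The pearl complex, persistence modules, local Floer
homology and the comparison with Morse homology all drop out.

The Floer-theoretic ingredients are familiar. The level at which the unit
dies is used to bound Hofer-Zehnder capacities of Liouville domains in
\cite{Iri14, BK20}; see \cite{Rod25} for related bounds concerning
chords. It is also a relative of Usher's boundary depth \cite{Ush13}. Its
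estimate by $d(L)$ is Chekanov's argument \cite{Che98}, and the use of a
constant solution at the maximum comes from Oh \cite{Oh02} and
Kerman and Lalonde \cite{KL03}. The new step is the construction in Lemmas
\ref{lem:bump} and \ref{lem:stairs}. No result of \cite{LR25} is used in
the proof.

\section{The modified coisotropic Hofer-Zehnder capacity}

\subsection{Admissible Hamiltonians}

Throughout, $W$ and $L$ are as in Theorem \ref{T:main}, $W$ has no
boundary, and $n=\dim L$. A Hamiltonian is a smooth, compactly supported
function $F\colon[0,1]\times W\to\R$, and its vector field is given by
$\omega(X_{F_t},\cdot)=-dF_t$. A \defin{chord} of $F$ is a trajectory
$\gamma\colon[0,1]\to W$ with both ends on $L$. We write
\[
   \E(F)=\int_0^1\max_W F_t\,dt .
\]
This is subadditive in $F$, and
\[
   d(L)=\inf\{\E(K)+\E(-K)\mid K\text{ has no chords}\}.
\]
We assume that $d(L)<\infty$, since otherwise there is nothing to prove.

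\begin{defn}[\cite{LR25}]\label{def:admissible}
An autonomous Hamiltonian $H$, with maximum $m(H)$, is \defin{admissible}
if
\begin{enumerate}
\item for $0<T\le1$, every chord of $TH$ is constant;
\item $L\cap\{H=m(H)\}$ is diffeomorphic to a closed $n$-ball;
\item the critical values of $H|_L$ are $0$ and $m(H)$.
\end{enumerate}
The capacity $\hat c_\HZ(W,L)$ is the supremum of $m(H)$ over all
admissible $H$.
\end{defn}

We call a Darboux chart $z=x+iy$, with values in $\C^n$, \defin{adapted}
if $L$ is given in it by $y=0$. In such a chart the flow of $-|z|^2$ is
$z\mapsto e^{-2it}z$.

\subsection{The role of the ball condition}

Condition (2) enters only through the next lemma.

\begin{lem}\label{lem:bump}
Let $H$ be admissible, let $0<c<m(H)$, and let $Z\subset\{H>c\}$ be
compact. Then there are a point $p\in L$ and a smooth function
$b\colon W\to[0,1]$ such that
\begin{enumerate}
\item $b$ has compact support in $\{H>c\}$ and is positive on $Z$;
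\item $b^{-1}(1)=\{p\}$, and $b=1-|z|^2$ in an adapted chart centred at
      $p$;
\item for all small $\eta>0$, every chord of $\eta b$ other than $p$ is
      constant and lies in $\{b=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $m=m(H)$ and $f=H|_L$, and choose $c'\in(c,m)$ with
$Z\subset\{H>c'\}$. We first engulf $\{f\ge c'\}$ in a ball. Enlarge
$\{f=m\}$ slightly to an embedded closed ball $D\subset\{f>c\}$ which
contains it in its interior. The flow $\psi^t$ of $(f-c)\nabla f$ on $L$
preserves $\{f>c\}$. Since $f$ has no critical value in $[c',m)$, we have
$f\circ\psi^t\to m$ uniformly on $\{f\ge c'\}$ as $t\to\infty$. For large
$t$, the closed ball $B=\psi^{-t}(D)$ therefore satisfies
\[
   \{f\ge c'\}\subset\operatorname{int}B\subset B\subset\{f>c\}.
\]

By Weinstein's neighbourhood theorem, there is an adapted chart on a
neighbourhood $V\subset\{H>c\}$ of $B$ in which
$B=\{|x|\le1,\ y=0\}$. Let $p$ be its origin. As $H<c'$ on $\partial B$,
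we may shrink $V$ so that $|z|<1$ on $V\cap\{H\ge c'\}$. Take a cut-off
function $\kappa\colon W\to[0,1]$, compactly supported in $V$ and equal
to $1$ near $B$, and put
\[
   g=\kappa\,(1-|z|^2)+(1-\kappa)\,\frac{H-c'}{m}.
\]
Inspecting the two terms, we see that $g>0$ on $Z$, that $g<0$ on
$\{H\le c\}$ and on $L\setminus B$, and that $g\le1$ with equality only
at $p$. Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,0]$,
$\chi'>0$ on $(0,\infty)$, and $\chi(r)=r$ near $r=1$. Then
$b=\chi\circ g$ satisfies (1) and (2).

Consider the trajectory of $\eta b$ starting at $q\in L$. If $g(q)\le0$,
it is constant and $b(q)=0$. Otherwise $q\in B$, and the trajectory
follows $X_g$ for the time $\theta=\eta\chi'(g(q))>0$. Now $g=1-|z|^2$
near the compact set $B$. If $\eta$ is small, independently of $q$, then
$2\theta<\pi$ and the trajectory stays in this region. It then ends at
$e^{-2i\theta}q$, which lies on $L$ only if $q=p$.
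\end{proof}

\section{Filtered Floer complexes and the unit}

\subsection{Lagrangian Floer homology}

Here we recall the standard facts that we need, with the sign conventions
of \cite{LR25}. The complex is due to Oh \cite{Oh93}. For the unit, the
continuation maps and the action estimates, see
\cite[Section 5.6]{BC07}, \cite[Section 3]{Zap15} and \cite{LZ18}. If $W$
is not compact, all almost complex structures agree outside a compact set
with a fixed geometrically bounded one, so that curves of bounded energy
stay in a compact set \cite{Sik94}.

Let $a_0$ be the positive generator of $\omega(\pi_2(W,L))$. (If this
group is zero, any $a_0>0$ will do.) Suppose that the chords of $F$ are
non-degenerate. The complex $CF_*(F)$ is the $\Z/2$ vector space generated
by the capped chords $x=(\gamma,v)$, where cappings of equal area are
identified. It is graded by the Maslov index $|x|$ and has finite
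dimension in each degree. The \defin{action} of a generator is
\[
   \A(x)=\int_0^1F_t(\gamma(t))\,dt-\int v^*\omega .
\]
The action of a chain is the largest action of a generator occurring in
it, and $\A(0)=-\infty$. A change of capping changes the action by a
multiple of $a_0$ and the degree by a multiple of $N_L$. The grading is
normalized as follows: if $F=F(p)-\eta|z|^2$ in an adapted chart centred
at $p$, with $0<\eta<1$, then the constant chord $p$ with its constant
capping has degree $n$.

Fix a smooth non-decreasing function $\beta$ with $\beta(s)=0$ for
$s\le0$ and $\beta(s)=1$ for $s\ge1$. Let $J=(J_{s,t})$ be a family of
$\omega$-tame almost complex structures, constant for $s\ll0$ and
independent of $s$ for $s\gg0$. Its limit at $+\infty$ is used to define
the differential $\partial$. Consider the finite energy solutions
$u\colon\R\times[0,1]\to W$, with boundary on $L$, of
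\begin{equation}\label{eq:unit}
   u_s+J_{s,t}(u)\bigl(u_t-\beta(s)X_{F_t}(u)\bigr)=0 .
\end{equation}
Such a solution tends to an unconstrained point of $L$ as $s\to-\infty$,
and to a chord as $s\to+\infty$. It therefore caps this chord, and so
determines a generator $x$. Its Fredholm index is $n-|x|$, and Stokes'
theorem gives
\begin{equation}\label{eq:energy}
   \int|u_s|^2\,ds\,dt=\int\beta'(s)F_t(u)\,ds\,dt-\A(x)
   \le\E(F)-\A(x),
\end{equation}
where $|u_s|^2=\omega(u_s,Ju_s)$.

For generic $J$, the Floer strips of $F$ and the non-constant solutions
of \eqref{eq:unit} are cut out transversely. For such a $J$, we call
$(F,J)$ \defin{regular} if the constant solutions, if there are any, are
cut out transversely as well. A generic $F$ has no constant chords, and
hence no constant solutions. For a regular pair, the \defin{unit}
$e_F\in CF_n(F)$ is the chain in which the coefficient of $x$ is the
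number, modulo $2$, of solutions of \eqref{eq:unit} that determine $x$.

\begin{prop}\label{prop:floer}
Let $(F,J)$ and $(F',J')$ be regular.
\begin{enumerate}
\item We have $\partial^2=0$ and $\partial e_F=0$, and
      $\A(\partial y)<\A(y)$ for every chain $y\neq0$.
\item There are a chain map $\Phi\colon CF_*(F)\to CF_*(F')$ and a chain
      $w\in CF_{n+1}(F')$ such that $e_{F'}=\Phi(e_F)+\partial w$ and,
      for every chain $y$,
      \[
         \A(\Phi(y))\le\A(y)+\E(F'-F),\qquad
         \A(w)\le\E(F)+\E(F'-F).
      \]
\end{enumerate}
\end{prop}

Here $\Phi$ is the continuation map of the linear homotopy, and $w$ is
the usual gluing homotopy. It counts the rigid solutions for the family
of Hamiltonians $\beta(s)F+\beta(s-R)(F'-F)$, $R\ge0$. Both estimates
come from the computation that gives \eqref{eq:energy}. The perturbations
needed for transversality add an arbitrarily small error to them, and
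this error can be dropped because the actions lie in finitely many cosets
of $a_0\Z$.

\subsection{The level at which the unit dies}

For a regular pair $(F,J)$, define
\[
   \ell(F)=\inf\bigl\{a\ge\E(F)\bigm| e_F=\partial y\text{ for some }
   y\in CF_{n+1}(F)\text{ with }\A(y)\le a\bigr\}.
\]

\begin{lem}\label{lem:level}
The number $\ell(F)$ is finite and independent of $J$, and $\ell$ extends
to all Hamiltonians in such a way that
\begin{gather}
   \ell(F')\le\ell(F)+\E(F'-F),\label{eq:lip}\\
   \E(F)\le\ell(F)\le\E(F)+d(L).\label{eq:bounds}
\end{gather}
\end{lem}

\begin{proof}
Consider first regular pairs. If $e_F=\partial y$ and
$a\ge\max\{\E(F),\A(y)\}$, then $e_{F'}=\partial(\Phi(y)+w)$ by
Proposition \ref{prop:floer}, and both $\A(\Phi(y)+w)$ and $\E(F')$ are
at most $a+\E(F'-F)$. This proves \eqref{eq:lip}, and the case $F'=F$
shows that $J$ is irrelevant.

The lower bound in \eqref{eq:bounds} holds by definition. If $K$ has no
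chords, then $CF_*(K)=0$ and $\ell(K)=\E(K)$, so that
\[
   \ell(F)\le\E(K)+\E(F-K)\le\E(F)+\E(K)+\E(-K).
\]
Taking the infimum over $K$ gives the upper bound. Finally,
\eqref{eq:lip} shows that $\ell$ is $1$-Lipschitz in the $C^0$ norm. It
therefore extends by continuity, and the inequalities persist.
\end{proof}

\subsection{Terraced Hamiltonians}

\begin{defn}\label{def:terraced}
An autonomous Hamiltonian $F$ is \defin{terraced} if
\begin{enumerate}
\item $F$ attains its maximum at a single point $p$, which lies on $L$,
      and $F=F(p)-\eta|z|^2$ in an adapted chart centred at $p$, with
      $0<\eta<1$;
\item every chord other than $p$ is a constant $q$ with $F(q)\in a_0\Z$.
\end{enumerate}
\end{defn}

The purpose of this definition is the following result.

\begin{thm}\label{thm:quantized}
If $F$ is terraced, then $\ell(F)\in a_0\Z$.
\end{thm}

\begin{proof}
Let $U$ be a small closed round ball about $p$ in the adapted chart. It
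is invariant under the flow and contains no chord except $p$. By generic
perturbation outside $U$, choose Hamiltonians $F^\nu\to F$ in $C^\infty$
which equal $F$ on $U$, have only non-degenerate chords, and have no
constant chord except $p$. For large $\nu$, each $F^\nu_t$ still attains
its maximum at $p$. Giving $p$ its constant capping, we thus have
$\A(p)=\E(F^\nu)$ and $|p|=n$.

By \eqref{eq:energy}, a solution of \eqref{eq:unit} for $F^\nu$ that
determines the generator $p$ has $u_s=0$, so it is the constant solution
$u\equiv p$. This solution is cut out transversely for every $J$. Indeed,
an element $\xi$ of the kernel of the linearized operator is a solution
of \eqref{eq:unit} in $(\C^n,\R^n)$, for the Hamiltonian $-\eta|z|^2$,
which decays as $s\to+\infty$. For it, the equality in \eqref{eq:energy}
reads
\[
   \int|\xi_s|^2\,ds\,dt=-\eta\int\beta'(s)|\xi|^2\,ds\,dt\le0,
\]
so $\xi=0$. The operator is injective of index $n-|p|=0$, and hence
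surjective. It follows that $(F^\nu,J)$ is regular for generic $J$, and
that $p$ occurs in $e_{F^\nu}$.

Consequently, every $y$ with $\partial y=e_{F^\nu}$ has
$\A(y)>\A(p)=\E(F^\nu)$. So $\ell(F^\nu)$ is the least action of such a
$y$, and in particular it is the action of a generator $x^\nu$ of degree
$n+1$. Since $N_L\ge2$, no capping of $p$ has degree $n+1$. The chord
underlying $x^\nu$ therefore lies outside $U$.

By the Arzel\`a-Ascoli theorem, a subsequence of these chords converges
in $C^1$ to a chord of $F$ other than $p$, that is, to a constant $q$ with
$F(q)\in a_0\Z$. With small cappings near $q$, their actions tend to
$F(q)$, and these actions differ from $\A(x^\nu)$ by multiples of $a_0$.
Hence $\ell(F)=\lim\A(x^\nu)$ lies in $a_0\Z$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

The idea is to turn a tall admissible Hamiltonian into a sequence of
terraced ones which climbs in steps smaller than $a_0$. Each step adds a
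layer of height $a_0$, but also trades the bump on top for a much lower
one.

\begin{lem}\label{lem:stairs}
Let $H$ be admissible, let $k\ge0$ be an integer with $m(H)>ka_0$, and
let $\epsilon>0$. Then there are terraced Hamiltonians $F_0,\dots,F_k$
with
\[
   \max F_0<\epsilon,\qquad
   \max(F_j-F_{j-1})<a_0\quad(1\le j\le k),\qquad
   \max F_k>ka_0 .
\]
\end{lem}

\begin{proof}
Choose levels $0<c_0<\dots<c_k<m(H)$ with $c_j-c_{j-1}>a_0$. For
$1\le j\le k$, take a smooth function $\rho_j\colon\R\to[0,a_0]$ which
vanishes near $(-\infty,c_{j-1}]$, equals $a_0$ on $[c_j,\infty)$, and
has $0<\rho_j'\le1$ wherever $0<\rho_j<a_0$. The support $Z_j$ of the
layer $h_j=\rho_j\circ H$ is compact, and
\[
   \{H\ge c_j\}\subset Z_j\subset\{H>c_{j-1}\}.
\]
Put $Z_{k+1}=\emptyset$. For $0\le j\le k$, let $b_j$ be given by Lemma
\ref{lem:bump} with $c=c_j$ and $Z=Z_{j+1}$. Choose
$\eta_0,\dots,\eta_k\in(0,1)$ in turn, small enough for Lemma
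\ref{lem:bump}(3), and with $\eta_0<\epsilon$ and
$\eta_j<\eta_{j-1}\min_{Z_j}b_{j-1}$. Define
\[
   F_j=h_1+\dots+h_j+\eta_jb_j .
\]
Since $\max F_j=ja_0+\eta_j$, the first and last inequalities hold. The
difference
\[
   F_j-F_{j-1}=h_j+\eta_jb_j-\eta_{j-1}b_{j-1}
\]
is non-positive outside $Z_j$, and on $Z_j$ it is at most
$a_0+\eta_j-\eta_{j-1}\min_{Z_j}b_{j-1}<a_0$.

It remains to see that $F_j$ is terraced. On $\{H>c_j\}$ we have
$F_j=ja_0+\eta_jb_j$. Near $\{H\le c_j\}$ we have
$F_j=\rho\circ H\le ja_0$, where $\rho=\rho_1+\dots+\rho_j$ satisfies
$0\le\rho'\le1$. Both sets are invariant under the flow of $F_j$. Lemma
\ref{lem:bump} gives condition (1) of Definition \ref{def:terraced}, and
also condition (2) for the chords in $\{H>c_j\}$.

A chord in $\{H\le c_j\}$ lies in a level set $\{H=r\}$, and is a chord of
$\rho'(r)H$. If $\rho'(r)>0$, then $0<r<m(H)$. By admissibility the chord
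is then constant, so $r$ is a critical value of $H|_L$, which is
impossible. Hence $\rho'(r)=0$. The chord is therefore constant, and
$F_j$ takes the value $\rho(r)\in a_0\Z$ on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $k=\lfloor d(L)/a_0\rfloor$, and suppose that some admissible $H$ has
$m(H)>ka_0$. Take $F_0,\dots,F_k$ from Lemma \ref{lem:stairs} with
$\epsilon=(k+1)a_0-d(L)$. By \eqref{eq:bounds} and \eqref{eq:lip},
\[
   \ell(F_0)<(k+1)a_0
   \qquad\text{and}\qquad
   \ell(F_j)<\ell(F_{j-1})+a_0\quad(1\le j\le k).
\]
Every $\ell(F_j)$ is a multiple of $a_0$, by Theorem
\ref{thm:quantized}. Therefore
\[
   \ell(F_k)\le\dots\le\ell(F_0)\le ka_0 .
\]
But \eqref{eq:bounds} also gives $\ell(F_k)\ge\max F_k>ka_0$, a
contradiction. Thus $m(H)\le ka_0\le d(L)$ for every admissible $H$.
\end{proof}

\begin{thebibliography}{HLS15}

\bibitem[BK20]{BK20}
G.~Benedetti and J.~Kang,
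\emph{Relative Hofer-Zehnder capacity and positive symplectic homology},
arXiv:2010.15462.

\bibitem[BC07]{BC07}
P.~Biran and O.~Cornea,
\emph{Quantum structures for Lagrangian submanifolds},
arXiv:0708.4221.

\bibitem[BM14]{BM14}
M.~S. Borman and M.~McLean,
\emph{Bounding Lagrangian widths via geodesic paths},
Compos. Math. \textbf{150} (2014), 2143--2183.

\bibitem[Che98]{Che98}
Yu.~V. Chekanov,
\emph{Lagrangian intersections, symplectic energy, and areas of
holomorphic curves},
Duke Math. J. \textbf{95} (1998), 213--226.

\bibitem[HLS15]{HLS15}
V.~Humili\`ere, R.~Leclercq and S.~Seyfaddini,
\emph{Coisotropic rigidity and $C^0$-symplectic geometry},
Duke Math. J. \textbf{164} (2015), 767--799.

\bibitem[Iri14]{Iri14}
K.~Irie,
\emph{Hofer-Zehnder capacity of unit disk cotangent bundles and the loop
product},
J. Eur. Math. Soc. \textbf{16} (2014), 2477--2497.

\bibitem[JL19]{JL19}
R.~Jin and G.~Lu,
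\emph{Coisotropic Hofer-Zehnder capacities of convex domains and related
results},
arXiv:1909.08967.

\bibitem[KL03]{KL03}
E.~Kerman and F.~Lalonde,
\emph{Length minimizing Hamiltonian paths for symplectically aspherical
manifolds},
Ann. Inst. Fourier \textbf{53} (2003), 1503--1526.

\bibitem[LZ18]{LZ18}
R.~Leclercq and F.~Zapolsky,
\emph{Spectral invariants for monotone Lagrangians},
J. Topol. Anal. \textbf{10} (2018), 627--700.

\bibitem[LR20]{LR20}
S.~Lisi and A.~Rieser,
\emph{Coisotropic Hofer-Zehnder capacities and non-squeezing for relative
embeddings},
J. Symplectic Geom. \textbf{18} (2020), 819--865.

\bibitem[LR25]{LR25}
S.~Lisi and A.~Rieser,
\emph{Lagrangian Hofer-Zehnder capacities and energy-capacity
inequalities},
arXiv:2510.26667.

\bibitem[Oh93]{Oh93}
Y.-G. Oh,
\emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic
disks I},
Comm. Pure Appl. Math. \textbf{46} (1993), 949--993; addendum,
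\textbf{48} (1995), 1299--1302.

\bibitem[Oh02]{Oh02}
Y.-G. Oh,
\emph{Chain level Floer theory and Hofer's geometry of the Hamiltonian
diffeomorphism group},
Asian J. Math. \textbf{6} (2002), 579--624.

\bibitem[Rod25]{Rod25}
A.~Rodrigues,
\emph{A homological criterion for the almost-existence of Hamiltonian
chords},
arXiv:2511.02353.

\bibitem[Sik94]{Sik94}
J.-C. Sikorav,
\emph{Some properties of holomorphic curves in almost complex manifolds},
in Holomorphic curves in symplectic geometry, Progr. Math. \textbf{117},
Birkh\"auser, 1994, 165--189.

\bibitem[Ush13]{Ush13}
M.~Usher,
\emph{Hofer's metrics and boundary depth},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 57--128.

\bibitem[Zap15]{Zap15}
F.~Zapolsky,
\emph{The Lagrangian Floer-quantum-PSS package and canonical orientations
in Floer theory},
arXiv:1507.02253.

\end{thebibliography}
\end{document}
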